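\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Global Wei-Norman factorizations: the optimal number of exponentials for quantum Lie systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wei-Norman method writes the time evolution generated by a Hamiltonian in a Lie algebra of order $L$ as a product of $L$ exponentials. The coefficients can diverge in finite time, even in a Cartan-Weyl basis. We determine how many exponentials are needed to prevent this. For every finite-dimensional complex Lie algebra, the shortest fixed list of generators that factorizes every evolution at all times has $L$ elements if the algebra is solvable and $L+1$ otherwise. The extra generator is explicit and preserves the Riccati hierarchy. If the coefficients must also depend continuously on the Hamiltonian, no finite list suffices for a non-solvable algebra. For a semisimple algebra and norm-bounded Hermitian Hamiltonians on $[0,T]$, the optimal number is then $\Omega T/\pi+O(L)$, where $\Omega$ is the largest admissible sum of Bohr frequencies. We apply the results to \textit{SU}$(N)$, to the $X$ and CNOT gates, and to two coupled oscillators.
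\end{abstract}

\maketitle

\section{Introduction}\label{intro}

With $\hbar=1$, the time evolution operator (TEO) of a quantum system is the solution of
\begin{equation}
i\dot U(t)=H(t)U(t),\qquad U(0)=1 .
\end{equation}
In a quantum Lie system the Hamiltonian is a \textit{Lie vector}, $H(t)=\sum_{l=1}^{L}\eta_l(t)g_l$, where $\eta_l\in\C$ and the $g_l$ form a basis of a Lie algebra $\g$ of order $L$. The Wei-Norman method (WNM) \cite{WN63,WN64} looks for the TEO in the factorized form
\begin{equation}
U(t)=e^{\Lambda_1(t)X_1}\cdots e^{\Lambda_M(t)X_M}\equiv F(\Lambda(t)),\qquad \Lambda(0)=0,
\label{eq:fac}
\end{equation}
with $M=L$ and $X_l=g_l$. This converts the Schr\"odinger equation into nonlinear equations for the scalars $\Lambda_l$.

Wei and Norman proved that a solvable algebra has an ordered basis in which these equations can be solved for all times. For the classical simple algebras, Charzy\'nski and Ku\'s \cite{CK} reduced them to a hierarchy of matrix Riccati equations by using a Cartan-Weyl basis (CWB). Mart\'inez-Tibaduiza \textit{et al.} \cite{Symdyn} automated the method in the library \texttt{symdyn} and worked out \textit{SU}$(N)$ and a pair of coupled oscillators. They describe the CWB solution as global because its coupling matrix is invertible at every finite $\Lambda$. However, $\Lambda$ can reach infinity in finite time, and they obtain the $X$ and CNOT gates only as singular limits. Singularities of the WNM have been analyzed in Refs.~\cite{Altafini,Lecamwasam} and remain an obstacle in gate synthesis \cite{Caravelli}.

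A natural remedy is to allow $M>L$. The closest quantitative results we know of concern matrices over rings of functions, and are surveyed in Ref.~\cite{HK}. The Gauss decomposition over rings of stable rank one \cite{SSV} factorizes a single path in a semisimple group of rank $r$ with $L+(L-r)/2$ exponentials. For null-homotopic families in $SL_N(\C)$ with $d$ parameters, Vaserstein \cite{Vaserstein} proved that a bounded number of unitriangular factors suffices, and the work of Phillips \cite{Phillips} shows that this number must grow with $d$. Topological limits on redundant coordinates are also known in robotics \cite{Gottlieb}. Wiedmann \textit{et al.} \cite{Wiedmann} constructed parametrizations of \textit{SU}$(N)$ without singular points, but these do not prevent the parameters from escaping to infinity.

Here we find the optimal $M$ in two settings. Throughout, $G$ is the simply connected complex group of $\g$, Eq.~(\ref{eq:fac}) is an identity in $G$, and $X_1,\dots,X_M$ is a fixed \textit{list} of arbitrary Lie vectors. Hamiltonians are piecewise continuous. Coefficients are complex, continuous and piecewise $C^1$. A list is \textit{global} if every Hamiltonian admits coefficients satisfying Eq.~(\ref{eq:fac}) for all $t\ge0$.

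\begin{theorem}\label{th:one}
The shortest global list has length $L$ if $\g$ is solvable, and $L+1$ otherwise.
\end{theorem}

For \textit{SU}$(N)$ this lowers the number of extra exponentials from $N(N-1)/2$ to one, and shows that no choice of basis or ordering removes that last one.

Coefficients obtained from a closed system of differential equations have a further property: they depend continuously on $H$. To measure its cost, let $\g$ be semisimple of rank $r$, with compact form $\mathfrak k$ and compact group $K\subset G$. We call the elements of $i\mathfrak k$ Hermitian, and fix on them any $K$-invariant norm and a bound $E>0$. Let $\mathcal H_T$ be the set of Hermitian Hamiltonians on $[0,T]$ with $\|H(t)\|\le E$, with the uniform topology. A list is \textit{well posed} on $\mathcal H_T$ if coefficients $\Lambda(t;H)$ can be chosen jointly continuous in $t$ and $H$. Let $M(T)$ be the least length of such a list, and define
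\begin{equation}
\nu(H)=\tfrac12\operatorname{tr}|\ad H|=\sum_{\alpha>0}|\alpha(H)|,\qquad \Omega=\max_{\|H\|\le E}\nu(H).
\end{equation}
The sum runs over the positive roots of a Cartan subalgebra containing $H$. For \textit{SU}$(N)$, $\nu(H)=\sum_{j<k}|E_j-E_k|$ is the sum of the Bohr frequencies.

\begin{theorem}\label{th:two}
For every semisimple $\g$, every invariant norm and every $T>0$,
\begin{equation}
\frac{\Omega T}{\pi}+r\;\le\;M(T)\;\le\;\frac{\Omega T}{\pi}+5L+8 .
\label{eq:main}
\end{equation}
The upper bound holds with causal coefficients: $\Lambda(t;H)$ depends only on $H$ up to time $t$.
\end{theorem}

Thus a well-posed factorization costs one exponential per half period of each Bohr frequency, up to an additive term that is independent of $T$.

In Section~\ref{sec:one} we prove Theorem~\ref{th:one} and apply it to the $X$ gate and to the coupled oscillators. Section~\ref{sec:two} proves Theorem~\ref{th:two}, using two lemmas established in the appendices. In Section~\ref{sec:sun} we specialize to \textit{SU}$(N)$, and Section~\ref{sec:conc} gives conclusions and perspectives.

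\section{Wei-Norman method with one extra exponential}\label{sec:one}

\subsection{Coupling matrix and domain of a Cartan-Weyl basis}\label{sec:cell}

Differentiating Eq.~(\ref{eq:fac}) gives
\begin{equation}
\eta=i\,\xi^{T}(\Lambda)\,\dot\Lambda ,
\label{eq:wn}
\end{equation}
where row $n$ of the $M\times L$ \textit{coupling matrix} $\xi$ contains the components of $\Ad(e^{\Lambda_1X_1}\cdots e^{\Lambda_{n-1}X_{n-1}})X_n$. The matrix $\xi^T$ represents the differential of the holomorphic map $F:\C^M\to G$.

Let $\g$ be semisimple. We write $D$ for the Cartan subgroup, $N_\pm$ for the subgroups of positive and negative roots, and $B_\pm=DN_\pm$, with algebras $\mathfrak b_\pm$. The simple roots are $\alpha_j$, and $e_j$, $f_j$ are their raising and lowering operators. Order a CWB as positive roots, Cartan generators, negative roots. Then $F$ is a covering map from $\C^L$ onto the open cell
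\begin{equation}
\mathcal C=N_+DN_-=\{u\in G:\Delta(u)\ne0\},
\end{equation}
where $\Delta$ is a polynomial function on $G$. For $SL_N(\C)$ it is the product of the lower-right principal minors. Paths lift uniquely through a covering. The CWB solution therefore exists exactly as long as $U(t)$ stays in $\mathcal C$.

\subsection{Avoiding the singularities}\label{sec:avoid}

We move the TEO away from the zeros of $\Delta$ with the single generator
\begin{equation}
Y=\sum_{j=1}^r c_jf_j,\qquad c_j\neq0 .
\label{eq:Y}
\end{equation}
Since $Y$ is nilpotent, $\Delta(e^{-sY}u)$ is a polynomial in $s$. We first show that it is not the zero polynomial, for any $u\in G$. This fact is known in the theory of opers \cite{Frenkel}, and for $SL_N(\C)$ it amounts to the nonvanishing of Wronskians.

The group is a finite union of Bruhat cells $B_+wB_-$, so the curve $e^{-sY}u$ lies in a single cell for all but finitely many $s$. At a point $bwb'$ of the curve, tangency to that cell means
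\begin{equation}
\Ad(b^{-1})Y\in\mathfrak b_++\Ad(w)\mathfrak b_- .
\end{equation}
Modulo $\mathfrak b_+$, the left side is $\sum_jc_j'f_j$ with every $c_j'\ne0$. The right side is a sum of root spaces and the Cartan subalgebra, so $f_j\in\Ad(w)\mathfrak b_-$ for all $j$. Hence $w^{-1}\alpha_j>0$ for all $j$, which forces $w=1$. The cell is $\mathcal C$, as claimed.

Now fix a Hamiltonian and put $p(s,t)=\Delta(e^{-sY}U(t))$. Each $p(\cdot,t)$ is a nonzero polynomial of bounded degree, with coefficients piecewise $C^1$ in $t$. A root of multiplicity $\mu$ is a simple root of $\partial_s^{\mu-1}p$. By the implicit function theorem, the zeros of $p$ are covered by countably many $C^1$ graphs $s=s(t)$. Such curves have zero area in $\C$, and so
\begin{equation}
\text{for almost every } s\in\C:\qquad e^{-sY}U(t)\in\mathcal C\quad\text{for all }t\ge0 .
\label{eq:ae}
\end{equation}

Choose such an $s$ with $|s|\le1$. Because $e^{-s'Y}\in N_-\subset\mathcal C$, there is $\tau>0$ such that $e^{-s'Y}U(t)\in\mathcal C$ whenever $|s'|\le1$ and $t\le\tau$. Put $\Lambda_0(t)=s\min(t/\tau,1)$. The path $e^{-\Lambda_0(t)Y}U(t)$ starts at $1$ and stays in $\mathcal C$. Consequently,
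\begin{equation}
U(t)=e^{\Lambda_0(t)Y}\prod_{l=1}^{L}e^{\Lambda_l(t)g_l}\qquad\text{for all }t\ge0 .
\label{eq:plusone}
\end{equation}
The coefficients $\Lambda_1,\dots,\Lambda_L$ obey the usual CWB equations for the Hamiltonian $e^{-\Lambda_0Y}He^{\Lambda_0Y}-i\dot\Lambda_0Y$, so the Riccati hierarchy is unchanged.

Since $\mathcal C$ is invariant under right multiplication by $N_-$, Eq.~(\ref{eq:ae}) has a second useful form. For each $H$ and almost every constant $s$, the CWB equations for $H_s=e^{-sY}He^{sY}$ have a solution for all times, and
\begin{equation}
U(t)=e^{sY}\Big(\prod_{l=1}^{L}e^{\Lambda_l(t)g_l}\Big)e^{-sY}.
\label{eq:conj}
\end{equation}
An $s$ drawn from any probability density succeeds with probability one. The exceptional set depends on $H$.

For a general algebra, the Levi decomposition gives $G=S\ltimes R$, with $S$ semisimple and $R$ solvable, both simply connected. Write $U=U_SU_R$. The factor $U_R$ is a product of $\dim R$ exponentials for all times \cite{WN64}, and Eq.~(\ref{eq:plusone}) applies to $U_S$. This gives a global list of length $L+1$, or of length $L$ if $S$ is trivial.

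\subsection{The extra exponential is necessary}

Suppose that a list with $M\le L$ is global. We claim that $\xi$ has rank $L$ along every solution. Otherwise, let $\Lambda$ be coefficients for some $H$, and let $t_0\ge0$ be the first time at which the rank is smaller. Let $H'$ equal $H$ before $t_0$, and equal a constant Lie vector outside the range of $\xi^T(\Lambda(t_0))$ afterwards. While $\xi$ is invertible, Eq.~(\ref{eq:wn}) has a unique solution. Any coefficients for $H'$ therefore agree with $\Lambda$ on $[0,t_0]$. Their right derivative at $t_0$ cannot satisfy Eq.~(\ref{eq:wn}), which is a contradiction.

It follows that $M=L$, which settles the solvable case. It also follows that $\dot\Lambda=-i(\xi^T)^{-1}\eta$ has a solution for all times and every $H$. This solution depends continuously on $H$. If $\g$ is not solvable, restrict to the Hermitian Hamiltonians of its Levi subalgebra and project $G$ onto $S$. We obtain a single list that is well posed on $\mathcal H_T$ for every $T$. This contradicts the lower bound of Section~\ref{sec:lower}, whose proof is independent of this section. Theorem~\ref{th:one} follows.

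For semisimple $\g$ the argument needs only Hermitian Hamiltonians, because these span $\g$ over $\C$.

\subsection{The $X$ gate and two coupled oscillators}

For a qubit, take the basis $(\sigma_+,\sigma_3,\sigma_-)$, with $Y=\sigma_-$ and $H=\eta\sigma_1$ for a real constant $\eta\neq0$. Then
\begin{equation}
p(s,t)=\cos\eta t+is\sin\eta t ,
\end{equation}
and the exceptional set is the imaginary axis. It contains the customary choice $s=0$, for which $\Lambda_1=-i\tan\eta t$ diverges at the $X$ gate. For $s=1$ we have $H_s=\eta(\sigma_++\sigma_3)$, and Eq.~(\ref{eq:conj}) reads
\begin{equation}
e^{-i\eta t\sigma_1}=e^{\sigma_-}\,e^{\frac12(e^{-2i\eta t}-1)\sigma_+}\,e^{-i\eta t\sigma_3}\,e^{-\sigma_-}.
\end{equation}
At $\eta t=\pi/2$ this gives $-i\sigma_1$ with finite coefficients.

The eleven equations of Ref.~\cite{Symdyn} for two coupled oscillators diverge in the same way. For the beam splitter $H=\eta(a_1^\dagger a_2+a_1a_2^\dagger)$, the coefficient of $a_1^\dagger a_2$ is $-i\tan\eta t$. The algebra is $\mathfrak{sp}(4,\C)\oplus\C$, and we can take
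\begin{equation}
Y=a_1a_2^\dagger+a_2^2 .
\end{equation}
With this twelfth generator the coefficient equations have a solution for all times, for any time dependence of the eleven $\eta_l$.

\section{Coefficients that depend continuously on the Hamiltonian}\label{sec:two}

From now on $\g$ is semisimple. We will use one elementary observation twice. If $F(c)=1$, then
\begin{equation}
F(c+\Lambda)=\prod_{l=1}^Me^{\Lambda_lX_l'},\qquad X_l'=\Ad(e^{c_1X_1}\cdots e^{c_{l-1}X_{l-1}})X_l .
\label{eq:shift}
\end{equation}
A constant initial value can therefore be shifted to zero without lengthening the list.

\subsection{Lower bound}\label{sec:lower}

The idea is to compare two dimensions. Bounded Hamiltonians produce large families of paths with a common end point, and these families must fit inside one fiber of $F$.

Let a list of length $M$ be well posed on $\mathcal H_T$. Take a Hermitian $H_0$ with $\|H_0\|\le E$, and let $n_\alpha$ be the number of integers $k\ge1$ with $2\pi k<|\alpha(H_0)|T$. We will show that
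\begin{equation}
M\ge L+2\sum_{\alpha>0}n_\alpha .
\label{eq:lower}
\end{equation}
There are $(L-r)/2$ positive roots, and $2n_\alpha\ge|\alpha(H_0)|T/\pi-2$. Choosing $\nu(H_0)=\Omega$ then gives the lower bound in Eq.~(\ref{eq:main}).

\subsubsection{A generic end point}

The critical set of $F$ is a countable union of complex submanifolds on which $F$ has constant rank smaller than $L$. The critical values thus lie in countably many complex submanifolds of $G$ of positive codimension. Each of these meets the real form $K$ in a set of measure zero.

A small perturbation of $H_0$ within the ball decreases no $n_\alpha$. We may therefore assume that $u=e^{-iH_0T}$ is a regular value of $F$, and that $\alpha(H_0)T\notin2\pi\Z$ for every root. Then $F^{-1}(u)$ is a closed complex submanifold of $\C^M$ of dimension $M-L$. By the Andreotti-Frankel theorem \cite[Thm.~7.2]{Milnor},
\begin{equation}
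H_q(F^{-1}(u);\Z_2)=0\qquad\text{for }q>M-L .
\label{eq:AF}
\end{equation}

\subsubsection{A cycle of Hamiltonians}

Let $0<t_1<\dots<t_h<T$ be the times at which $\alpha(H_0)t\in2\pi\Z$ for some root, and put $t_0=0$ and $t_{h+1}=T$. Let $K_j$ be the connected centralizer of $e^{-iH_0t_j}$ in $K$. For $k_j\in K_j$, define
\begin{equation}
H(t)=\Ad(k_hk_{h-1}\cdots k_j)H_0\qquad\text{for }t_{j-1}\le t<t_j ,
\end{equation}
with $H(t)=H_0$ on the last interval. These Hamiltonians belong to $\mathcal H_T$. On each interval the TEO is $e^{-iH_0t}$ conjugated by the same product, so all of them give $U(T)=u$.

The family is parametrized by the closed manifold $\Gamma=K_h\times_{K_0}\cdots\times_{K_0}K_1/K_0$, where $K_0$ is the maximal torus that centralizes $H_0$. Its dimension is $q=2\sum_{\alpha>0}n_\alpha$. Bott and Samelson \cite[Thm.~I]{BS} proved that these cycles, one for each geodesic from $1$ to the regular element $u$, form a basis of the $\Z_2$ homology of the space of paths from $1$ to $u$ in $K$. Since $G$ deformation retracts onto $K$, the class of $\Gamma$ is nonzero in $H_q(\mathcal P_u;\Z_2)$, where $\mathcal P_u$ is the corresponding path space in $G$.

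Let $\Lambda(t;z)$ be the coefficients assigned to $z\in\Gamma$. The paths
\begin{equation}
t\longmapsto F\Big((1-\theta)\Lambda(t;z)+\theta\,\frac tT\,\Lambda(T;z)\Big),\qquad 0\le\theta\le1,
\label{eq:homotopy}
\end{equation}
all run from $1$ to $u$. At $\theta=1$ they depend on $z$ only through $\Lambda(T;z)\in F^{-1}(u)$. Up to homotopy, the map $\Gamma\to\mathcal P_u$ therefore factors through $F^{-1}(u)$. Hence $H_q(F^{-1}(u);\Z_2)\neq0$, and Eq.~(\ref{eq:AF}) gives Eq.~(\ref{eq:lower}).

As a consequence, consider any system of ordinary differential equations for the coefficients of a list of length $M$, with locally Lipschitz right-hand side and fixed initial data. Auxiliary variables are allowed. If $\Omega T/\pi>M-r$, its solution ceases to exist by time $T$ for some $H\in\mathcal H_T$.

\subsection{Upper bound}\label{sec:upper}

Let $X=\sum_je_j$, and choose the $c_j$ in Eq.~(\ref{eq:Y}) so that the numbers $\alpha_j([X,Y])$ are distinct. This is possible because the $[e_j,f_j]$ form a basis of the Cartan subalgebra. Applying powers of $\ad[X,Y]$ to $X$ and $Y$ separates all the $e_j$ and $f_j$, so the nilpotent elements $X$ and $Y$ generate $\g$. We use the alternating products
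\begin{equation}
F_m(s_1,\dots,s_m)=e^{s_1X}e^{s_2Y}e^{s_3X}\cdots
\end{equation}
with $m$ factors. We regard $\C^m$ as a subspace of $\C^{m+1}$ by appending a zero, and measure distances in $G$ with a left-invariant Riemannian metric.

The first ingredient, proved in Appendix~\ref{app:alt}, says that each additional factor accommodates one more real parameter.

\begin{lemma}\label{lem:compress}
Let $Z$ be a finite polyhedron of dimension at most $d$, and let $m=\max(d+L+1,\,4L+8)$. For every $m'$, every continuous $f:Z\to\C^{m'}$ and every $\varepsilon>0$, there is a continuous $f':Z\to\C^m$ with $\dist(F_m\circ f',F_{m'}\circ f)<\varepsilon$ on $Z$.
\end{lemma}

The second ingredient bounds the number of parameters needed for bounded evolutions. Fix an invariant Euclidean norm $|\cdot|$ on $\mathfrak k$ and a small radius $\rho>0$ depending only on the group. For $x=(x_1,\dots,x_n)\in\mathfrak k^n$ and $\ell>0$, put
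\begin{equation}
\mathsf e(x)=e^{x_n}\cdots e^{x_1},\qquad
P=\Big\{x:\ \sum_j|x_j|^2\le\rho^2,\ \ \sum_j\nu(x_j)\le\ell\Big\},
\end{equation}
where $\nu(x_j)=\frac12\operatorname{tr}|\ad x_j|$. Appendix~\ref{app:flow} proves the following.

\begin{lemma}\label{lem:reduce}
For all $n$, $\ell$ and $\varepsilon>0$, there are an integer $m'$, a finite polyhedron $Z\subset\C^{m'}$ of dimension at most $\lfloor\ell/\pi\rfloor+L$, and a continuous $\varrho:P\to Z$ with $\dist(F_{m'}\circ\varrho,\mathsf e)<\varepsilon$ on $P$.
\end{lemma}

Choose $\ell>\Omega T$ with $\lfloor\ell/\pi\rfloor=\lfloor\Omega T/\pi\rfloor$. For $H\in\mathcal H_T$ and $t\le T$, sample the TEO by setting
\begin{equation}
x_j(t)=\log\big[U(jt/n)\,U((j-1)t/n)^{-1}\big]=-i\int_{(j-1)t/n}^{jt/n}H(t')\,dt'+O(n^{-2}).
\end{equation}
The error is uniform in $H$ and $t$. Thus $\sum_j|x_j|^2=O(1/n)$ and $\sum_j\nu(x_j)\le\Omega T+O(1/n)$. For one sufficiently large $n$ we have $x(t)\in P$ in all cases, and $\mathsf e(x(t))=U(t)$.

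Together, the two lemmas give a continuous $f:P\to\C^m$ with $F_m\circ f$ as close to $\mathsf e$ as we wish, where
\begin{equation}
m=\max\big(\lfloor\Omega T/\pi\rfloor+2L+1,\ 4L+8\big).
\end{equation}
By the Stone-Weierstrass theorem we may take $f$ smooth. The remainder $F_m(f(x))^{-1}\mathsf e(x)$ is close to $1$. By the inverse function theorem, it is a product of $L$ exponentials of a basis, with coefficients smooth in $x$.

We have written $U(t)$ exactly as a product of $m+L\le\Omega T/\pi+5L+8$ exponentials. The coefficients are smooth functions of $x(t)$, so they are causal, piecewise $C^1$ in $t$, and jointly continuous in $t$ and $H$. Their initial value does not depend on $H$, and Eq.~(\ref{eq:shift}) removes it. This proves Theorem~\ref{th:two}.

\subsection{Families of group elements}\label{sec:families}

The same arguments apply to the problem of Refs.~\cite{Vaserstein,Phillips}. For $d\ge1$, let $M_d$ be the least length of a list that factorizes, with continuous coefficients, every null-homotopic map into $G$ from a finite polyhedron of dimension at most $d$. Then
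\begin{equation}
d+L-2\;\le\;M_d\;\le\;\max(d+2L+1,\ 5L+8).
\end{equation}

For the upper bound, a null-homotopic map is a finite pointwise product of maps close to $1$. It therefore lifts through some $F_{m'}$, by Appendix~\ref{app:section}. We then apply Lemma~\ref{lem:compress} and correct the error with $L$ factors.

For the lower bound, take a regular value $u$ of $F$ and an even $q\in\{d-2,d-1\}$. By Bott's computation \cite{Bott}, $\mathcal P_u$ is homotopy equivalent to a complex with no odd cells and a finite, nonzero number of cells in each even dimension. Hence some finite $q$-dimensional polyhedron $\Gamma$ maps to $\mathcal P_u$ nontrivially on $H_q(\,\cdot\,;\Z_2)$. Evaluating the paths defines a null-homotopic map from the cone over $\Gamma$ to $G$. Given coefficients for this map, Eqs.~(\ref{eq:shift}), (\ref{eq:homotopy}) and (\ref{eq:AF}) yield $M-L\ge q$.

For $SL_2(\C)$ take $X=\sigma_+$ and $Y=\sigma_-$. Four alternating factors can make the correction, because $F_4$ equals $1$ and has rank three at $(0,1,0,-1)$. The number of unitriangular factors needed on finite $d$-dimensional polyhedra thus lies between $d+1$ and $\max(d+8,24)$. For large $d$, Ref.~\cite{HK} records the lower bound $\lfloor(d-2)/3\rfloor-1$ and an upper bound without an explicit value.

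\section{\textit{SU}$(N)$}\label{sec:sun}

Here $L=N^2-1$, and we measure a Hamiltonian by its bandwidth $E_{\max}-E_{\min}$, assumed to be at most $\omega$. The convex function $\sum_{j<k}|E_j-E_k|$ is largest when the levels are split as evenly as possible between the two ends of the band. Thus $\Omega=\lfloor N^2/4\rfloor\omega$, and
\begin{equation}
M(T)=\Big\lfloor\frac{N^2}{4}\Big\rfloor\frac{\omega T}{\pi}+O(N^2),
\label{eq:sun}
\end{equation}
with an absolute constant in the error term.

\subsection{An explicit well-posed list}

The upper bound of Section~\ref{sec:upper} is an existence result. A simple construction with the CWB comes within a factor of two of its rate.

Let $V$ be the evolution over a time shorter than $\pi/\omega$. Shifting the Hamiltonian by a scalar changes $V$ by a phase and makes the operator norm at most $\omega/2$. Every unit vector $\psi$ then travels a distance smaller than $\pi/2$ on the unit sphere, so $\operatorname{Re}\langle\psi|V|\psi\rangle>0$. All principal minors of $V$ are therefore nonzero, and $V$ lies in both $N_+DN_-$ and $N_-DN_+$.

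Divide $[0,T]$ into $k=\lfloor\omega T/\pi\rfloor+1$ equal intervals. Write $U(t)=V_k(t)\cdots V_1(t)$, where $V_j(t)$ is the evolution over the part of interval $j$ that precedes $t$. Use the two orderings alternately, move the diagonal factors to the right, and merge neighboring triangular blocks of the same type. This leaves $k+1$ triangular blocks and one diagonal block, with causal coefficients continuous in $H$. Hence
\begin{equation}
M(T)\le N^2-1+\frac{N(N-1)}{2}\Big\lfloor\frac{\omega T}{\pi}\Big\rfloor .
\label{eq:explicit}
\end{equation}
Each $V_j$ is computed from a CWB Riccati hierarchy.

\subsection{$\mathfrak{su}(2)$}

For a qubit, Eqs.~(\ref{eq:lower}) and (\ref{eq:explicit}) give
\begin{equation}
1+2\Big\lceil\frac{\omega T}{2\pi}\Big\rceil\le M(T)\le3+\Big\lfloor\frac{\omega T}{\pi}\Big\rfloor .
\end{equation}
In particular, $M(T)=2k+3$ exactly when $2k\pi<\omega T<(2k+1)\pi$ for an integer $k\ge0$. By contrast, four exponentials factorize any single evolution for all times.

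\subsection{$\mathfrak{su}(4)$ and beyond}

For every $N$, Eq.~(\ref{eq:plusone}) applies with the shift matrix $Y=\sum_j|j+1\rangle\langle j|$ and uses $N^2$ exponentials. As an example with $N=4$, let $H=\eta\,|1\rangle\langle1|\otimes(\sigma_1-1)$. Its trace contributes only a global phase. The TEO is
\begin{equation}
U(t)=\operatorname{diag}\big(1,\,1,\,e^{i\eta t}e^{-i\eta t\sigma_1}\big),
\end{equation}
which equals CNOT at $\eta t=\pi/2$. Its last diagonal entry vanishes there, so the plain CWB coefficients diverge. In contrast, the lower-right minors of $e^{-Y}U(t)$ of sizes $1$, $2$ and $3$ all equal $e^{2i\eta t}$. Equation~(\ref{eq:conj}) with $s=1$ therefore passes through the CNOT gate with finite coefficients.

\section{Conclusions and perspectives}\label{sec:conc}

We have determined the cost of making the WNM global. For an individual evolution in a non-solvable algebra, one extra exponential is necessary and sufficient. It can be combined with the existing Riccati equations through Eq.~(\ref{eq:conj}). If the coefficients must vary continuously with the Hamiltonian, the cost for a semisimple algebra grows linearly in time, at the exact rate $\Omega/\pi$.

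Three questions remain open. The additive constant in Theorem~\ref{th:two} has not been optimized. For $N>2$ we have no efficient algorithm that attains the rate in Eq.~(\ref{eq:sun}). Finally, our constructions use complex coefficients. The lower bounds also hold for circuits of unitary rotations with real angles, but we have not determined the optimal length of such circuits.

\appendix

\section{Alternating products}\label{app:alt}

Here we prove Lemma~\ref{lem:compress}. Write $Z_1,Z_2,Z_3,\ldots=X,Y,X,\dots$, and put $V_m(W)=F_m^{-1}(W)$ for an open set $W\subset G$. All statements below also hold with $X$ and $Y$ interchanged. We use that $\pi_1(G)=\pi_2(G)=0$.

\subsection{A local section}\label{app:section}

The algebraic subgroups $e^{\C X}$ and $e^{\C Y}$ generate $G$, so some $F_c$ is surjective \cite[Prop.~7.5]{Humphreys}. By Sard's theorem it has a regular point $a$. Put
\begin{equation}
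a^\sharp=(a_1,\dots,a_c,0,-a_c,\dots,-a_1,0).
\end{equation}
This is a regular point of $F_{2c+2}$, and $F_{2c+2}(\lambda a^\sharp)=1$ for all $\lambda$. Hence $F_{2c+2}$ has a smooth right inverse $\varsigma$ near $1$, with $\varsigma(1)=a^\sharp$. The length $2c+2$ is even, so values of $\varsigma$ can be concatenated. Any finite pointwise product of maps close to $1$ thus lifts through some $F_{m'}$.

\subsection{Homology}

We show that, for every open $W$ and $m\ge1$,
\begin{equation}
H_j\big(V_{m+1}(W),V_m(W);\Z\big)=0\qquad\text{for }j<m-L .
\label{eq:stab}
\end{equation}

We work with algebraically constructible complexes of sheaves over a field $\Bbbk$, and with the perverse $t$-structure. For $Z\in\{X,Y\}$, the quotient map $\pi_Z:G\to e^{\C Z}\backslash G$ is smooth with fiber $\C$. Define the averaging functor $\Av_Z=\pi_Z^*R\pi_{Z*}$. The following are standard properties of smooth maps with connected fibers \cite[\S\S4.2.4--4.2.6]{BBD}; see also Ref.~\cite[\S3.6]{Achar}.
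\begin{itemize}
\item[(a)] The functor $\pi_Z^*[1]$ is $t$-exact. Its right adjoint, and hence $\Av_Z$, preserves ${}^pD^{\ge n}$.
\item[(b)] A subobject of a perverse sheaf pulled back by $\pi_Z$ is also pulled back by $\pi_Z$.
\item[(c)] For a perverse sheaf $\mathcal A$, the adjunction map ${}^pH^0(\Av_Z\mathcal A)\to\mathcal A$ is injective.
\end{itemize}

For $0\le i\le m$, let $f_i:\C^{i+1}\to G$ be the product of the last $i+1$ factors of $F_{m+1}$. Let $\jmath$ be the inclusion of the open set $s_{m+1}\ne0$, and put $\mathcal D_i=Rf_{i*}\,\jmath_!\Bbbk$. Then
\begin{equation}
H^j(W;\mathcal D_m)=H^j\big(V_{m+1}(W),V_m(W);\Bbbk\big),\qquad
H^*(G;\mathcal D_i)=H^*(\C^{i+1},\C^i;\Bbbk)=0 .
\label{eq:acyclic}
\end{equation}
The multiplication map and the projection from $\C\times G$ to $G$ identify $\C\times G$ with the fiber product of $\pi_Z$ with itself. Smooth base change therefore gives $\mathcal D_{i+1}=\Av_{Z_{m-i}}\mathcal D_i$.

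We prove by induction that $\mathcal D_i\in{}^pD^{\ge i+1}$. For $i=0$, the complex $\mathcal D_0[1]$ is a perverse sheaf supported on the curve $e^{\C Z_{m+1}}$. Assume the claim for $i$, and put $\mathcal A={}^pH^{i+1}(\mathcal D_i)$. By (a) and (c), $\mathcal D_{i+1}\in{}^pD^{\ge i+1}$, and $\mathcal A'={}^pH^{i+1}(\mathcal D_{i+1})$ is a subobject of $\mathcal A$ pulled back by $\pi_{Z_{m-i}}$. We must show that $\mathcal A'=0$.

If $i=0$, the support of $\mathcal A'$ is a union of cosets of $e^{\C Z_m}$ contained in $e^{\C Z_{m+1}}$. It is empty, because $X$ and $Y$ are linearly independent.

If $i\ge1$, then $\mathcal A$ is pulled back by $\pi_{Z_{m-i+1}}$, and so is $\mathcal A'$ by (b). Thus $\mathcal A'$ is isomorphic to its left translates by both $e^{\C X}$ and $e^{\C Y}$, and hence by all of $G$. Its cohomology sheaves are locally constant on a dense open set, and by translation they are locally constant everywhere. Since $G$ is simply connected, $\mathcal A'$ is a sum of copies of $\Bbbk[L]$. However, Eq.~(\ref{eq:acyclic}) gives
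\begin{equation}
\operatorname{Hom}(\Bbbk[L],\mathcal A)=\operatorname{Hom}(\Bbbk[L],\mathcal D_i[i+1])=H^{i+1-L}(G;\mathcal D_i)=0 .
\end{equation}
Hence $\mathcal A'=0$, and the induction is complete.

As $\dim G=L$, the ordinary cohomology sheaves of $\mathcal D_m$ vanish in degrees $j\le m-L$. So does the relative cohomology in Eq.~(\ref{eq:acyclic}), for every field. The universal coefficient theorem, applied with $\mathbb Q$ and all prime fields, gives Eq.~(\ref{eq:stab}).

\subsection{Fundamental group}

Let $W$ be a contractible open set. We show that $V_m(W)$ is simply connected for $m\ge4L+8$.

First we show that spheres of dimension $0$ or $1$ in $V_m(W)$ become contractible when $m$ is increased. We may assume that $m$ is even. Let $\mathbb D$ be the disk of dimension $1$ or $2$, and let $a:\partial\mathbb D\to V_m(W)$. Extend $a$ to $\tilde a:\mathbb D\to\C^m$, and extend $F_m\circ a$ to $w:\mathbb D\to W$. The map $F_m(\tilde a)^{-1}w$ equals $1$ on the boundary, so it is null-homotopic relative to the boundary. It is thus a product of maps close to $1$ that equal $1$ on the boundary.

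Lifting these maps by $\varsigma$ gives a map $b$ on $\mathbb D$ with the constant boundary value $b_0=(a^\sharp,\dots,a^\sharp)$. The disk $(\tilde a,b)$ lies over $W$, and its boundary is joined to $(a,0)$ by $(a,\lambda b_0)$, as required. Also, $V_m(W)$ is nonempty for large $m$. By Eq.~(\ref{eq:stab}), it follows that $V_m(W)$ is nonempty and connected for $m\ge L+2$, and has $H_1=0$ for $m\ge L+3$.

It remains to prove that $\pi_1$ is abelian. An alternating product of length at least $L+2$ has dense image, so its values at regular points contain a dense Zariski-open set. The product of two such sets is $G$. An alternating product of length at least $2L+4$ therefore has a regular point in every fiber, and so has a local section near every point of $G$.

Split $F_m(a,b)=F'(a)F''(b)$ into two such products, with $a\in\C^{m_1}$. Over a dense Zariski-open set $G^\circ$, both are locally trivial fibrations \cite[Cor.~5.1]{Verdier}. Their fibers $\Phi'$ and $\Phi''$ are connected, because preimages of small balls are connected. Put $V=V_m(W)$, and let $V^\circ\subset V$ be the set where $F'(a),F''(b)\in G^\circ$. Its complement is a proper analytic subset, so $\pi_1(V^\circ)\to\pi_1(V)$ is onto.

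We now follow the argument of Nori \cite[Lemma~1.5]{Nori}. The map
\begin{equation}
V\to B=\C^{m_1}\times W,\qquad (a,b)\mapsto\big(a,F'(a)F''(b)\big),
\end{equation}
has a local section near every point. The set $V^\circ$ is the preimage of the complement $B^\circ$ of a proper analytic subset, and there is an exact sequence of the fiber bundle $V^\circ\to B^\circ$,
\begin{equation}
\pi_1(\Phi'')\to\pi_1(V^\circ)\to\pi_1(B^\circ)\to1 .
\end{equation}
Since $B$ is simply connected, $\pi_1(B^\circ)$ is generated by conjugates of loops that lie in arbitrarily small balls of $B$. Local sections lift these generators to loops in $V^\circ$ that are contractible in $V$. The kernel of $\pi_1(V^\circ)\to\pi_1(V)$ thus maps onto $\pi_1(B^\circ)$. By exactness, $\pi_1(\Phi'')$ maps onto $\pi_1(V)$.

By symmetry, $\pi_1(\Phi')$ also maps onto $\pi_1(V)$. The two images commute, because $V$ contains $\Phi'\times\Phi''$. Hence $\pi_1(V)$ is abelian and equals $H_1(V)=0$.

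\subsection{Proof of Lemma~\ref{lem:compress}}

We may assume $m'>m$. By Eq.~(\ref{eq:stab}), simple connectivity and the relative Hurewicz theorem, the pair $(V_{m'}(W),V_m(W))$ is $d$-connected for every contractible open $W$.

Choose $\delta$ such that all balls of radius at most $(d+1)\delta$ are contractible and $2(d+1)\delta<\varepsilon$. Subdivide $Z$ so that $F_{m'}\circ f$ maps each simplex to a set of diameter smaller than $\delta$. For an $i$-simplex $\sigma$, let $W_\sigma$ be the open ball of radius $(i+1)\delta$ about a point of its image. Then $W_{\sigma'}\subset W_\sigma$ for every face $\sigma'$ of $\sigma$.

We deform $f$ into $\C^m$ by induction on $i$, keeping each $\sigma$ inside $V_{m'}(W_\sigma)$. The map on $\sigma$, together with the deformation already defined on its boundary, is an $i$-disk in $V_{m'}(W_\sigma)$ with boundary in $V_m(W_\sigma)$. Since $i\le d$, the deformation extends over $\sigma$. For the final map $f'$, both $F_m(f'(z))$ and $F_{m'}(f(z))$ lie in $W_\sigma$ when $z\in\sigma$. Their distance is smaller than $\varepsilon$.

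\section{Effective dimension of bounded evolutions}\label{app:flow}

Here we prove Lemma~\ref{lem:reduce}. Choose $\rho$ so that $2\rho$ is smaller than the injectivity radius of $K$, and so that $\varsigma(e^{y})$ is defined for $|y|<2\rho$. Let $\mathcal E=\sum_j|x_j|^2$ and $Q=\{\mathcal E<4\rho^2\}$. The map
\begin{equation}
\Psi(x)=\big(\varsigma(e^{x_n}),\dots,\varsigma(e^{x_1})\big)\in\C^{m'}
\end{equation}
is smooth on $Q$ and satisfies $F_{m'}\circ\Psi=\mathsf e$. Put $d=\lfloor\ell/\pi\rfloor+L$.

\subsection{A flow that preserves $P$}

We use the coordinates $u_j=e^{x_j}\cdots e^{x_1}$ on $Q$, with $u_0=1$ and $u_n=\mathsf e(x)$. For a motion $\dot u_j=v_ju_j$ we have
\begin{equation}
\frac{e^{\ad x_j}-1}{\ad x_j}\,\dot x_j=v_j-e^{\ad x_j}v_{j-1}.
\end{equation}
If $\varphi$ is a smooth invariant function on $\mathfrak k$, then $\nabla\varphi(x_j)$ commutes with $x_j$ and is orthogonal to the range of $\ad x_j$. Pairing with it gives
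\begin{equation}
\frac{d}{d\tau}\varphi(x_j)=\langle\nabla\varphi(x_j),\,v_j-v_{j-1}\rangle .
\end{equation}
Take $v_0=v_n=0$, and $v_j=x_{j+1}-x_j$ otherwise. The preceding formula shows that this defines the negative gradient flow $\phi_\tau$ of $\mathcal E/2$ on each fiber of $\mathsf e$. It exists on $Q$ for all $\tau\ge0$. For convex $\varphi$,
\begin{equation}
\frac{d}{d\tau}\sum_j\varphi(x_j)=-\sum_{j<n}\big\langle\nabla\varphi(x_{j+1})-\nabla\varphi(x_j),\,x_{j+1}-x_j\big\rangle\le0 .
\end{equation}
The norm $\nu$ is a uniform limit of smooth invariant convex functions, obtained by convolution with radial kernels. Hence $\sum_j\nu(x_j)$ does not increase, and $\phi_\tau(P)\subset P$.

\subsection{Dimension of the attractor}

An equilibrium in $P$ has $x_1=\dots=x_n=y/n$ with $\nu(y)\le\ell$. It corresponds to the geodesic $e^{ty}$, $0\le t\le1$. The Hessian of $\mathcal E$ on the fiber has the same index and nullity as this geodesic \cite[Thm.~16.2]{Milnor}. Their sum is the number of conjugate points in $(0,1]$, counted with multiplicity \cite[\S\S15, 20, 21]{Milnor}, which is
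\begin{equation}
2\sum_{\alpha>0}\Big\lfloor\frac{|\alpha(y)|}{2\pi}\Big\rfloor\le\Big\lfloor\frac{\ell}{\pi}\Big\rfloor .
\end{equation}
The fixed end point contributes $L$ further zero eigenvalues to the linearized flow on $Q$. Its center-unstable subspace thus has dimension at most $d$.

By the center manifold theorem \cite[Thm.~III.7]{Shub} applied to $\phi_{-1}$, each equilibrium has a neighborhood and a $C^1$ disk of dimension at most $d$ with the following property. Any point whose backward orbit stays in the neighborhood lies on the disk. This use of the theorem is familiar from the study of gradient descent near saddle points \cite{Lee}. Finitely many of the neighborhoods cover the compact set of equilibria in $P$.

Let $A=\bigcap_{\tau\ge0}\phi_\tau(P)$. The backward orbit of a point of $A$ stays in the compact set $P$. The function $\mathcal E$ and the metric are analytic, so the orbit converges to an equilibrium by the theorem of {\L}ojasiewicz \cite{Loj}. It therefore enters one of the disks. Consequently, the compact set $\Psi(A)$ lies in a countable union of $C^1$ images of disks of dimension at most $d$.

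\subsection{Rounding to a polyhedron}

Take a cubical grid of small mesh $\delta$ in $\C^{m'}=\mathbb R^{2m'}$. Consider the points that have at least $d+1$ coordinates halfway between grid values. They form a closed countable union of affine subspaces of codimension $d+1$. After a generic translation of the grid, this set misses $\Psi(A)$. The compact sets $\phi_\tau(P)$ decrease to $A$, so it also misses $\Psi(\phi_\tau(P))$ for some $\tau$.

By compactness, there is $0<\kappa<\delta/2$ such that each point of $\Psi(\phi_\tau(P))$ has at most $d$ coordinates within $\kappa$ of a halfway value. Round each coordinate to the nearest grid value, interpolating linearly within distance $\kappa$ of the halfway values. This continuous map moves each coordinate by at most $\delta$, and sends $\Psi(\phi_\tau(P))$ into a finite subcomplex $Z$ of the $d$-skeleton of the grid.

Let $\varrho$ be its composition with $\Psi\circ\phi_\tau$. We have $F_{m'}\circ\Psi\circ\phi_\tau=\mathsf e$, and $F_{m'}$ is uniformly continuous on a compact neighborhood of $\Psi(P)$. For small $\delta$, therefore, $\dist(F_{m'}\circ\varrho,\mathsf e)<\varepsilon$. This proves Lemma~\ref{lem:reduce}.

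\end{document}
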